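# The free convolution separates the real and complex Gaussian ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the eigenvalues of a deterministic matrix perturbed by Gaussian noise with the corresponding free convolution, in fixed dimension. For every matrix and every $k$, the expected sum of the $k$ largest eigenvalues is at most its free counterpart for GUE noise, and at least its free counterpart for GOE noise. In the real case the mean spectral measure also dominates the free convolution in convex order. These inequalities have no error term. They follow from an exact interpolation formula along Dyson's Brownian motion, which also bounds the deviations to optimal order. As applications, we improve the Sudakov–Fernique bound at the spectral edge by a negative term on the Tracy–Widom scale, and we prove inequalities of Berezin–Li–Yau and Kröger type for the stochastic Airy operator.

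## 1. Introduction

Let $A$ be a deterministic self-adjoint $N\times N$ matrix with eigenvalues $a_1\ge\dots\ge a_N$, and consider the process
$$X_t=A+B_t,\qquad t\ge0. \tag{1.1}$$
Here $B_t$ is a real symmetric ($\beta=1$) or complex Hermitian ($\beta=2$) Brownian motion, and $A$ is real when $\beta=1$. The off-diagonal entries of $B_t$ have variance $t$ and the diagonal entries have variance $2t/\beta$. Thus $B_{1/N}$ is the standard GOE or GUE matrix, which we denote by $G^{\mathbb R}$ or $G^{\mathbb C}$.

The eigenvalues $\lambda_1(t)\ge\dots\ge\lambda_N(t)$ of $X_t$ form Dyson's Brownian motion (Dyson, 1962; Anderson et al., 2010, Theorem 4.3.2):
$$d\lambda_i(t)=\sqrt{\frac2\beta}\,dW_i(t)+\sum_{j:j\ne i}\frac{dt}{\lambda_i(t)-\lambda_j(t)},\qquad \lambda_i(0)=a_i, \tag{1.2}$$
with independent standard Brownian motions $W_i$. By Cépa and Lépingle (1997), (1.2) has a unique ordered strong solution for every $\beta>0$ and every initial point, and its drift terms are almost surely locally integrable in time.

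Let $\mathrm{sc}_u$ be the centered semicircle law of variance $u$. For large $N$, the measure $\sum_i\delta_{\lambda_i(t)}$ is approximated by the free convolution
$$\nu_t=N\Big[\Big(\frac1N\sum_{i=1}^N\delta_{a_i}\Big)\boxplus \mathrm{sc}_{Nt}\Big], \tag{1.3}$$
which we normalize to have mass $N$. This goes back to Pastur (1972) and Voiculescu (1991), and the structure of $\nu_t$ was described by Biane (1997). Put
$$y_t(\alpha)=\inf\{y:\nu_t((y,\infty))\le\alpha\},\qquad \gamma_i=\int_{i-1}^{i}y_t(\alpha)\,d\alpha,\qquad \Gamma_k=\gamma_1+\dots+\gamma_k .$$
Then $\gamma_i$ is the free prediction for $\lambda_i$, and $\Gamma_k$ is the free prediction for the Ky Fan sum $S_k=\lambda_1+\dots+\lambda_k$.

The accuracy of this approximation has been studied extensively. For $A=0$, Johansson (1998) showed that the first correction to a smooth linear statistic, as $N\to\infty$, is proportional to $2/\beta-1$. Error estimates for smooth statistics of general polynomial models are due to Haagerup and Thorbjørnsen (2005), Schultz (2005) and Collins et al. (2022). Gaussian matrices with arbitrary covariance are treated in Bandeira et al. (2023, 2026). These results bound the error but do not give its sign in fixed dimension. For $A=0$, Baslingker (2023) ordered the spectral moments in $\beta$ and obtained results on the signs of the Tracy–Widom means.

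There is one classical comparison with no error term. If $e$ is the right endpoint of the support of $\nu_{1/N}$, the Sudakov–Fernique inequality gives, for both ensembles,
$$\mathbb E\lambda_1(A+G)\le \inf_{w>a_1}\Big(w+\frac1N\sum_{i}\frac1{w-a_i}\Big)=e. \tag{1.4}$$
See Davidson and Szarek (2001) for $A=0$, Lehner (1999) for the variational formula, and Collins and Yamagishi (2026) for a version with matrix coefficients. The same argument is not tight for sums of many eigenvalues. For $A=0$ and $k=N$, it bounds $\mathbb E\operatorname{tr}G=0$ by a positive multiple of $N$.

This raises the question of whether the free model is an exact bound throughout the spectrum, and in which direction. We know of no earlier answer. The main result of this paper is that it is an exact bound, with opposite directions for the two symmetry classes. For all $N$, $A$ and $k$, with $\Gamma_k$ taken at $t=1/N$,
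$$\Gamma_k-\frac{4}{3\pi\sqrt N}\ \le\ \mathbb ES_k(A+G^{\mathbb C})\ \le\ \Gamma_k\ \le\ \mathbb ES_k(A+G^{\mathbb R})\ \le\ \Gamma_k+\frac4{3\pi}. \tag{1.5}$$
The orders of the two outer terms are optimal. In the real case we also prove
$$\mathbb E\operatorname{tr}f(A+G^{\mathbb R})\ge\int f\,d\nu_{1/N}\qquad\text{for every convex } f. \tag{1.6}$$
No assumption is made on $A$, so outliers, gaps and cusps are all allowed.

The proof runs the random dynamics up to an intermediate time and the free dynamics afterwards. Interpolation between Gaussian and free noise was used by Collins et al. (2022). Itô's formula for the Stieltjes transform of (1.2) appears in Rogers and Shi (1993), and it is combined with the characteristics of the free flow in Huang and Landon (2019). The new point here is that the drift of the interpolated Ky Fan sum is a combination of the off-diagonal and diagonal sums of an explicit matrix with positive entries. For $\beta=2$ only the diagonal remains. For $\beta=1$ the off-diagonal part dominates, because $k$ is an integer.

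The paper is organized as follows. Section 2 contains the interpolation formula and the comparison theorems for (1.2). The upper bound on eigenvalue sums holds exactly when $\beta\ge2$, the lower bound holds for $\beta\le1$, and (1.6) holds for $\beta\le3/2$. We do not claim that the last two ranges are maximal. In Section 3 we deduce (1.5), improve (1.4) in the complex case to
$$\mathbb E\lambda_1(A+G^{\mathbb C})\le e-1.686\,N^{-2/3},$$
and pass to the stochastic Airy operator. Section 4 collects the lemmas used in the proofs.

## 2. Comparison theorems

Throughout this section, $N$ and $\beta>0$ are fixed, and
$$\kappa=\frac1\beta-\frac12,\qquad \mathcal L=\frac1\beta\sum_i\partial_i^2+\sum_{i<j}\frac{\partial_i-\partial_j}{x_i-x_j}.$$
Thus $\mathcal L$ is the generator of (1.2). Sums over $i\ne j$ run over ordered pairs.

### 2.1. An interpolation formula

For $x\in\mathbb R^N$ and $\tau\ge0$, let $\nu_\tau^x$ and $\Gamma_k(\tau,x)$ be defined as in Section 1, with $(t,a)$ replaced by $(\tau,x)$. In particular, $\Gamma_k(0,x)$ is the sum of the $k$ largest coordinates of $x$. For $1\le k\le N-1$,
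$$\Gamma_k(\tau,x)=\min_{\xi\in\mathbb R}\Big\{k\xi+\int(y-\xi)_+\,\nu_\tau^x(dy)\Big\}. \tag{2.1}$$
Indeed, the integral equals $\int_0^N(y_\tau(\alpha)-\xi)_+d\alpha$, which is at least $\int_0^k(y_\tau(\alpha)-\xi)\,d\alpha$, with equality at $\xi=y_\tau(k)$.

We smooth (2.1) as follows. Fix $\eta\in(0,1]$ with $N\eta(1+|\log\eta|)\le1$, write $z=\xi+\mathrm i\eta$, and define, with the principal logarithm,
$$\Phi=\int(y-z)\log(z-y)\,\nu_\tau^x(dy),\qquad F(\tau,x,\xi)=\frac1\pi\operatorname{Im}\Phi,$$
$$V(\tau,x)=\min_{\xi\in\mathbb R}\{k\xi+F(\tau,x,\xi)\}.$$
By Lemma 4.4, $F$ and $V$ converge to the integral and the minimum in (2.1) as $\eta\to0$.

Let $g(w)=\sum_i(w-x_i)^{-1}$. By Lemma 4.1, the equation
$$\omega+\tau g(\omega)=z \tag{2.2}$$
has a unique solution $\omega=u+\mathrm iv$ with $v>0$. Set
$$\theta_i=\arg(\omega-x_i)\in(0,\pi),\qquad s_i=\sin\theta_i,\qquad M_n=\sum_is_i^n,$$
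$$r_i=\frac1{\omega-x_i}=\frac{s_i}{v}e^{-\mathrm i\theta_i},\qquad \rho=\frac{\tau M_2}{v^2},\qquad c=\frac1{\pi vM_2}.$$
The imaginary part of (2.2) gives
$$\rho=\tau\sum_i|r_i|^2=1-\frac\eta v\in[0,1). \tag{2.3}$$
Finally, let
$$m(\theta)=\theta-\sin\theta\cos\theta,\qquad h(\theta)=\frac{m(\theta)}{\sin^3\theta},\qquad h(0)=\frac23,$$
and define
$$J_{ij}=c\Big[(1-\rho)s_i^2s_j^2+2\rho\,s_i^3s_j^3\,h(|\theta_i-\theta_j|)\Big]. \tag{2.4}$$
By Lemma 4.2, $h$ is increasing on $[0,\pi)$. In particular $h\ge2/3$, and every $J_{ij}$ is positive.

**Proposition 2.1.** *The functions $F$ and $V$ are smooth for $\tau\ge0$ and $x\in\mathbb R^N$. At points with distinct coordinates,*
$$(\mathcal L-\partial_\tau)F=\kappa\sum_{i\ne j}J_{ij}-\frac12\sum_iJ_{ii}+\frac{cM_4}{\beta}, \tag{2.5}$$
$$(\mathcal L-\partial_\tau)V=\kappa\sum_{i\ne j}J_{ij}-\frac12\sum_iJ_{ii}. \tag{2.6}$$
*In (2.6), $J$ is evaluated at the unique minimizer $\xi_*$ in the definition of $V$. At this point,*
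$$\sum_i\big(\theta_i-\rho s_i\cos\theta_i\big)=\pi k. \tag{2.7}$$

*Proof.* Write $\int_z^\infty$ for integration along the vertical ray from $z$, and put $U_\tau(z)=\int\log(z-y)\,\nu_\tau^x(dy)$. Then $\partial_z\Phi=-U_\tau-N$.

The measures $\nu_\tau^x$ and $\nu_0^x$ have compact support, the same mass and the same first moment. The second $y$-derivative of $(y-z)\log(z-y)$ is $-1/(z-y)$. Hence $\Phi-\Phi|_{\tau=0}$ tends to zero along the ray, and
$$\Phi=\sum_i(x_i-z)\log(z-x_i)+\int_z^\infty(U_\tau-U_0)(\zeta)\,d\zeta .$$
By Lemma 4.1 this expression is smooth and may be differentiated under the integral sign. Inside integrals over $\zeta$, the quantities $\omega$ and $r_i$ are evaluated at $\zeta$ instead of $z$. From (4.2),
$$\partial_\tau\Phi=-\frac12\int_z^\infty g(\omega)^2d\zeta,\qquad \partial_i\Phi=\log(z-x_i)+1+\int_z^\infty\Big(\frac1{\zeta-x_i}-r_i\Big)d\zeta .$$
Since $r_i-r_j=(x_i-x_j)r_ir_j$, it follows that
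$$\sum_{i<j}\frac{\partial_i\Phi-\partial_j\Phi}{x_i-x_j}=-\int_z^\infty\sum_{i<j}r_ir_j\,d\zeta=\partial_\tau\Phi+\frac12\int_z^\infty\sum_ir_i^2\,d\zeta .$$
Differentiating (2.2) gives $\partial_i\omega=-\tau r_i^2\,\partial_\zeta\omega$, so that $\partial_ir_i=r_i^2+\tau r_i^4\,\partial_\zeta\omega$. Therefore
$$\partial_i^2\Phi=-\int_z^\infty r_i^2\,d\zeta-\frac\tau3\,r_i(z)^3 .$$
Combining the last two displays, we obtain
$$(\mathcal L-\partial_\tau)F=\kappa p+\frac q\beta, \tag{2.8}$$
where
$$p=\frac1\pi\operatorname{Im}\int_z^\infty g'(\omega)\,d\zeta,\qquad q=-\frac\tau{3\pi}\operatorname{Im}\sum_ir_i^3 .$$

We now evaluate $p$ and $q$. Since $\sin3\theta_i=3s_i-4s_i^3$ and $\tau/(\pi v^3)=c\rho$,
$$q=c\rho\Big(M_4-\frac43M_6\Big)=cM_4-\sum_iJ_{ii}. \tag{2.9}$$
In $p$ we substitute $w=\omega(\zeta)$, so that $d\zeta=(1+\tau g'(w))\,dw$. The new integrand is holomorphic in the upper half-plane and is $O(|w|^{-2})$, so the path may be replaced by the vertical ray from $\omega$. Using $-\operatorname{Im}g(\omega)=M_2/v$ and then Lemma 4.2, we find
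$$
\begin{aligned}
p&=\frac1\pi\Big(\frac{M_2}{v}+\tau\operatorname{Im}\int_\omega^\infty g'(w)^2dw\Big)\\
&=cM_2^2+c\rho\sum_{i,j}\Big(2s_i^3s_j^3h(|\theta_i-\theta_j|)-s_i^2s_j^2\Big)=\sum_{i,j}J_{ij}.
\end{aligned} \tag{2.10}
$$
Now (2.5) follows from (2.8)–(2.10).

Next, (4.1) and (4.2) give
$$-\partial_\xi F=\frac1\pi\operatorname{Im}U_\tau(z)=\frac1\pi\sum_i\big(\theta_i-\rho s_i\cos\theta_i\big), \tag{2.11}$$
$$\partial_\xi^2F=\frac{M_2}{\pi v}>0,\qquad \partial_i\partial_\xi F=-\frac{s_i^2}{\pi v}. \tag{2.12}$$
The quantity in (2.11) equals $\pi^{-1}\int\arg(z-y)\,\nu_\tau^x(dy)$, so it decreases from $N$ to $0$ as $\xi$ runs through $\mathbb R$. Thus the minimizer $\xi_*$ exists, is unique and satisfies (2.7). It is smooth in $(\tau,x)$ by the implicit function theorem. At $\xi_*$ we have $\partial_\tau V=\partial_\tau F$, $\partial_iV=\partial_iF$, and
$$\partial_i^2V=\partial_i^2F-\frac{(\partial_i\partial_\xi F)^2}{\partial_\xi^2F}=\partial_i^2F-cs_i^4 .$$
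This correction cancels the last term of (2.5), which proves (2.6). ∎

**Corollary 2.1.** *Let $\Psi=V$, or let $\Psi=F(\cdot,\cdot,\xi)$ with $\xi$ fixed. Then the solution of (1.2) satisfies*
$$\mathbb E\Psi(0,\lambda(t))-\Psi(t,a)=\mathbb E\int_0^t\big[(\mathcal L-\partial_\tau)\Psi\big](\tau,\lambda(t-\tau))\,d\tau. \tag{2.13}$$

*Proof.* By Itô's formula,
$$d|\lambda|^2=2\sqrt{2/\beta}\,\sum_i\lambda_i\,dW_i+(N^2+2\kappa N)\,dt. \tag{2.14}$$
So $|\lambda|^2$ is a multiple of a squared Bessel process, and its supremum over $[0,t]$ has moments of all orders.

Apply Itô's formula to $\Psi(t-s,\lambda(s))$, stopped when $|\lambda|$ first exceeds $n$. The coordinates of $\lambda(s)$ are distinct for almost every $s$, and the stopped stochastic integral has mean zero. By Proposition 2.1 and Lemma 4.3, the drift is bounded by a constant times $(t-s)^{-1/2}$. By Lemma 4.4, $\Psi$ grows at most linearly in $x$, uniformly for $\tau\le t$. Dominated convergence as $n\to\infty$ gives (2.13). ∎

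### 2.2. Comparison theorem for sums of eigenvalues

For the solution of (1.2), write
$$D_k=\mathbb E\big[\lambda_1(t)+\dots+\lambda_k(t)\big]-\Gamma_k(t,a).$$

**Theorem 2.1.** *Let $t>0$ and $1\le k\le N$, and let the initial point $a$ be arbitrary.*

*(i) If $\beta\ge2$, then*
$$-\frac{4\sqrt t}{3\pi}\Big[1+\Big(1-\frac2\beta\Big)\sqrt N\Big]\le D_k\le0 .$$

*(ii) If $0<\beta\le1$, then*
$$0\le D_k\le\frac4{3\pi}\Big(\frac2\beta-1\Big)\sqrt{Nt}.$$

*Proof.* Both terms in $D_N$ equal $\sum_ia_i$, so $D_N=0$. Let $k\le N-1$. By Proposition 2.1, Corollary 2.1 and Lemma 4.4,
$$D_k=\lim_{\eta\to0}\mathbb E\int_0^t\Big(\kappa\sum_{i\ne j}J_{ij}-\frac12\sum_iJ_{ii}\Big)d\tau, \tag{2.15}$$
where $J$ is evaluated at $(\tau,\lambda(t-\tau),\xi_*)$.

If $\beta\ge2$, then $\kappa\le0$, the integrand is negative, and $D_k\le0$. Moreover, Lemma 4.3 gives
$$\int_0^t\sum_iJ_{ii}\,d\tau\le\frac{8\sqrt t}{3\pi},\qquad \int_0^t\sum_{i\ne j}J_{ij}\,d\tau\le\frac{8\sqrt{Nt}}{3\pi}.$$
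These estimates yield the lower bound in (i) and the upper bound in (ii).

It remains to prove that $D_k\ge0$ for $\beta\le1$. We claim that, at $\xi=\xi_*$,
$$\sum_{i\ne j}J_{ij}-\sum_iJ_{ii}\ge-\frac{N\eta}{\max(\tau,\eta^2)}. \tag{2.16}$$
Put $\alpha_i=\min(\theta_i,\pi-\theta_i)\in(0,\pi/2]$, so that $s_i=\sin\alpha_i$. Choose $\ell$ with $\alpha_\ell$ maximal. Equation (2.7) can be written as
$$\sum_im(\theta_i)=\pi k-(1-\rho)\sum_is_i\cos\theta_i .$$
Since $m(\pi-\alpha)=\pi-m(\alpha)$ and $k$ is an integer, some signed sum $\sum_i\pm m(\alpha_i)$ lies within $(1-\rho)Ns_\ell$ of $\pi\mathbb Z$. On the other hand, $0<m(\alpha_\ell)\le\pi/2$, so the distance from $m(\alpha_\ell)$ to $\pi\mathbb Z$ is $m(\alpha_\ell)$ itself. The triangle inequality gives
$$m(\alpha_\ell)\le\sum_{j:j\ne\ell}m(\alpha_j)+(1-\rho)Ns_\ell .$$
Now $m(\alpha_j)=s_j^3h(\alpha_j)\le s_j^3h(\alpha_\ell)$. Dividing by $h(\alpha_\ell)\ge2/3$, we obtain
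$$s_\ell^3\le\sum_{j:j\ne\ell}s_j^3+\frac32(1-\rho)Ns_\ell .$$
For $i\ne\ell$ we have $s_i^3\le s_\ell^3\le\sum_{j:j\ne i}s_j^3$. Multiplying the inequality for each index $i$ by $s_i^3$ and summing,
$$\sum_{i\ne j}s_i^3s_j^3-M_6\ge-\frac32(1-\rho)Ns_\ell^4 .$$
By (2.4) and $h\ge h(0)=2/3$, it follows that
$$\sum_{i\ne j}J_{ij}-\sum_iJ_{ii}\ge c\Big[\frac{4\rho}3\Big(\sum_{i\ne j}s_i^3s_j^3-M_6\Big)-(1-\rho)M_4\Big]\ge-3Nc(1-\rho)s_\ell^4 .$$
Since $M_2\ge s_\ell^2$ and $1-\rho=\eta/v$, we have $c(1-\rho)s_\ell^4\le\eta|r_\ell|^2/\pi$. By (2.3), $|r_\ell|^2\le1/\tau$ and $|r_\ell|\le1/v\le1/\eta$. This proves (2.16).

For $\beta\le1$ we have $\kappa\ge1/2$. Hence, when $\eta^2\le t$, the integral in (2.15) is at least
$$-\frac{N\eta}2\Big(1+\log\frac t{\eta^2}\Big).$$
This tends to $0$ with $\eta$, so $D_k\ge0$. ∎

The next proposition shows that the condition $\beta\ge2$ is necessary for the upper bound $D_k\le0$, and that both outer terms in (1.5) have the correct order. Recall that for $a=0$, the vector $\lambda(t)$ has density proportional to
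$$\prod_{i<j}(x_i-x_j)^\beta\exp\Big(-\frac{\beta|x|^2}{4t}\Big),\qquad x_1>\dots>x_N, \tag{2.17}$$
for every $\beta>0$ (Rösler and Voit, 1998; Demni, 2009).

**Proposition 2.2.** *(i) If $\beta<2$, $a=0$ and $t=1/N$, then $\liminf_{N\to\infty}\max_kD_k\ge\kappa/4>0$.*

*(ii) If $\beta=2$ and $N\ge2$, then $\inf_aD_1\le-0.07\sqrt t$.*

*Proof.* (i) We use the rigidity theorem of Bourgade et al. (2014, Theorem 2.4). It states that for each $\delta>0$ there is $b>0$ such that, for large $N$ and every $i$,
$$\mathbb P\Big(|\lambda_i-\bar\gamma_i|>N^{-2/3+\delta}\min(i,N+1-i)^{-1/3}\Big)\le e^{-N^b},$$
where $\bar\gamma_i$ is the corresponding quantile of the semicircle law. We also have $|\gamma_i-\bar\gamma_i|\le CN^{-2/3}\min(i,N+1-i)^{-1/3}$. By (2.14), $\mathbb E|\lambda|^4$ grows polynomially in $N$, so the exceptional events are negligible by the Cauchy–Schwarz inequality. Hence $\mathbb E|\lambda-\gamma|^2\to0$.

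By (2.14), $\mathbb E|\lambda|^2=N+2\kappa$. By Jensen's inequality, $|\gamma|^2\le\int y^2d\nu_{1/N}=N$. Summation by parts, with $D_N=0$ and $\gamma_1-\gamma_N\le4$, now gives
$$2\kappa\le2\sum_i\gamma_i(\mathbb E\lambda_i-\gamma_i)+o(1)=2\sum_{k<N}(\gamma_k-\gamma_{k+1})D_k+o(1)\le8\max_kD_k+o(1).$$

(ii) Take $A=\operatorname{diag}(0,0,-L,\dots,-L)$ and let $L\to\infty$. Then $\lambda_1(t)$ converges to the top eigenvalue of the upper $2\times2$ corner of $B_t$, and $|\lambda_1(t)|\le\|B_t\|$. Hence $\mathbb E\lambda_1(t)\to2\sqrt{t/\pi}$.

By (2.2) and the uniqueness of its solution, the Stieltjes transform of $\nu_t$ converges to that of $2\,\mathrm{sc}_{2t}$. The supports are uniformly bounded above, so $\Gamma_1\to8\sqrt{2t}/(3\pi)$. Finally, $2/\sqrt\pi-8\sqrt2/(3\pi)<-0.07$. ∎

### 2.3. Comparison theorem for linear statistics

**Theorem 2.2.** *Let $t>0$, and let the initial point $a$ be arbitrary.*

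*(i) If $0<\beta\le3/2$, then for every convex $f:\mathbb R\to\mathbb R$,*
$$\mathbb E\sum_if(\lambda_i(t))\ge\int f\,d\nu_t .$$

*(ii) If $\beta=2$, and $f$ is absolutely continuous with a derivative of finite total variation $\mathrm{TV}(f')$, then*
$$\Big|\mathbb E\sum_if(\lambda_i(t))-\int f\,d\nu_t\Big|\le\frac{\sqrt t}\pi\,\mathrm{TV}(f').$$

*Proof.* For affine $f$, the two sides in (i) are equal for every $\beta$.

(i) Here $\kappa>0$. By (2.5) and Lemma 4.3,
$$(\mathcal L-\partial_\tau)F\ge\Big(\frac1\beta-\frac23\Big)cM_4\ge0 .$$
Apply Corollary 2.1 to $F$ and let $\eta\to0$, using Lemma 4.4. This proves the inequality for $f(y)=(y-\xi)_+$, for every $\xi$. It therefore holds for convex piecewise affine functions with finitely many pieces. Every convex function is an increasing limit of such functions, and monotone convergence applies.

(ii) Here (2.5) equals $\frac12(cM_4-\sum_iJ_{ii})$. By Lemma 4.3 its absolute value is at most $cM_4/2\le1/(2\pi\sqrt\tau)$. The same argument gives the bound $\sqrt t/\pi$ for each function $(y-\xi)_+$. The general case follows from Fubini's theorem and the representation
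$$f(y)=f(0)+f'(-\infty)\,y+\int\big[(y-\xi)_+-(-\xi)_+\big]\,df'(\xi).\qquad ∎$$

**Remark 2.1.** For $\beta=2$ there is no convex order in either direction. By (2.14), the mean eigenvalue measure and $\nu_t$ have the same second moment, so convex order would force them to coincide. But only $\nu_t$ has compact support. Thus Theorem 2.1(i) does not come from a convex order between these two measures.

## 3. Applications

In this section we specialize the results to the matrix models, and then use them at the edge of the spectrum. We write
$$C_0=\frac35\Big(\frac{3\pi}2\Big)^{2/3}=1.686\ldots$$

### 3.1. Application to the deformed GOE and GUE

For decreasing vectors, write $x\prec y$ if all partial sums of $x$ are at most those of $y$ and the total sums agree.

**Corollary 3.1.** *Let $A$ be real symmetric, and let $\gamma$ be taken at $t=1/N$. Then (1.5) and (1.6) hold. In particular,*
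$$\mathbb E\lambda(A+G^{\mathbb C})\prec\gamma\prec\mathbb E\lambda(A+G^{\mathbb R}),\qquad \max_i\big|\mathbb E\lambda_i(A+G^{\mathbb C})-\gamma_i\big|\le\frac4{3\pi\sqrt N}.$$
*The statements about $G^{\mathbb C}$ hold for every Hermitian $A$.*

*Proof.* Take $t=1/N$ and $\beta=1,2$ in Theorems 2.1 and 2.2. For the last estimate, note that $\mathbb E\lambda_i-\gamma_i=D_i-D_{i-1}$, with $D_0=0$. Both terms lie in $[-4/(3\pi\sqrt N),0]$. ∎

### 3.2. Application to the spectral edge

Let $e_t$ be the right endpoint of the support of $\nu_t$.

**Theorem 3.1.** *Let $\beta\ge2$. For all $N$, $a$, $t>0$ and $1\le k\le N$,*
$$\mathbb E\sum_{i=1}^k\lambda_i(t)\le k\,e_t-C_0\,k^{5/3}N^{-1/6}\sqrt t. \tag{3.1}$$
*In particular, $\mathbb E\lambda_1(A+G^{\mathbb C})\le e-C_0N^{-2/3}$ for every Hermitian $A$. For $\beta=2$, no constant larger than $C_0$ makes (3.1) valid for all $N$ and $k$.*

*Proof.* Take $(\tau,x)=(t,a)$, and put $n_\eta(\xi)=-\partial_\xi F>0$. Since $\theta_i\ge s_i^3$ and $h\ge2/3$,
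$$\theta_i-\rho s_i\cos\theta_i=(1-\rho)\theta_i+\rho\,m(\theta_i)\ge\frac23s_i^3 .$$
So (2.11) gives $M_3\le3\pi n_\eta/2$. By (2.12), the bound $\rho<1$ and Hölder's inequality,
$$\pi|n_\eta'|=\frac{M_2}v\le\sqrt{\frac{M_2}t}\le\frac{N^{1/6}M_3^{1/3}}{\sqrt t}\le\frac{N^{1/6}}{\sqrt t}\Big(\frac{3\pi n_\eta}2\Big)^{1/3}.$$
Hence $(3\pi n_\eta/2)^{2/3}$ is Lipschitz with constant $N^{1/6}/\sqrt t$.

As $\eta\to0$, $n_\eta(\xi)$ converges to $\nu_t((\xi,\infty))+\frac12\nu_t(\{\xi\})$. The Lipschitz bound passes to the limit, so $\nu_t$ has no atoms and the limit vanishes at $e_t$. Evaluating at $\xi=y_t(\alpha)$, we get
$$e_t-y_t(\alpha)\ge\Big(\frac{3\pi\alpha}2\Big)^{2/3}N^{-1/6}\sqrt t .$$
Integrating over $0<\alpha<k$ and applying Theorem 2.1(i) proves (3.1).

For optimality, take $a=0$. At distance $\delta$ from its edge, the density of $\mathrm{sc}_1$ is $(1+O(\delta))\sqrt\delta/\pi$. Therefore
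$$k\,e_t-\Gamma_k=(1+o(1))\,C_0k^{5/3}N^{-1/6}\sqrt t\qquad\text{as }k/N\to0. \tag{3.2}$$
For $\beta=2$, Theorem 2.1(i) gives $|D_k|\le4\sqrt t/(3\pi)$. This is negligible compared with (3.2) when $k=\lfloor\sqrt N\rfloor$ and $N\to\infty$. ∎

### 3.3. Application to the stochastic Airy operator

Let $\Lambda_1\le\Lambda_2\le\cdots$ be the eigenvalues of
$$-\frac{d^2}{dx^2}+x+\frac2{\sqrt\beta}\,b'(x)$$
on the positive half-line with a Dirichlet condition, where $b'$ is white noise. The semiclassical value of $\Lambda_1+\dots+\Lambda_k$ for the potential $x$ is $C_0k^{5/3}$.

For the Laplacian on a bounded domain, the semiclassical value bounds the sums of Dirichlet eigenvalues from below (Berezin, 1972; Li and Yau, 1983) and the sums of Neumann eigenvalues from above (Kröger, 1992). Here the direction is decided by $\beta$.

**Corollary 3.2.** *For every $k\ge1$,*
$$\mathbb E\sum_{i=1}^k\Lambda_i\ge C_0k^{5/3}\quad\text{if }\beta\ge2,\qquad \mathbb E\sum_{i=1}^k\Lambda_i\le C_0k^{5/3}\quad\text{if }0<\beta\le1 .$$

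*Proof.* Take $a=0$ and $t=1$, and put
$$Y_N=N^{1/6}\sum_{i=1}^k\big(2\sqrt N-\lambda_i(1)\big).$$
By Ramírez et al. (2011, Theorem 1.1), under (2.17) the variables $N^{1/6}(2\sqrt N-\lambda_i(1))$, $i\le k$, converge jointly in law to $\Lambda_1,\dots,\Lambda_k$. Thus $Y_N$ converges in law to $\sum_{i\le k}\Lambda_i$.

To pass to expectations we use log-concavity, a property of these ensembles studied by Baslingker and Krishnapur (2024). The density (2.17) is log-concave, so its affine image $Y_N$ has a log-concave law (Prékopa, 1973). By tightness, there is $K$ with $\mathbb P(|Y_N|\le K)\ge2/3$ for all $N$. Borell's lemma (Borell, 1974) then gives $\mathbb P(|Y_N|>yK)\le2^{-y/2}$ for $y\ge1$. Hence $(Y_N)$ is uniformly integrable.

By (3.2), $\mathbb EY_N=C_0k^{5/3}+o(1)-N^{1/6}D_k$. The result follows from the sign of $D_k$ in Theorem 2.1. ∎

**Remark 3.1.** The variable $-\Lambda_1$ has the Tracy–Widom law with parameter $\beta$. Its mean is therefore at most $-C_0$ for $\beta\ge2$ and at least $-C_0$ for $\beta\le1$. The known numerical values are about $-1.771$ for $\beta=2$ and $-1.207$ for $\beta=1$. So even for $k=1$ and $\beta=2$, the constant in Theorem 3.1 is within five percent of the best possible.

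## 4. Useful lemmas

We keep the notation of Section 2.1 and use the following standard facts (Pastur, 1972; Biane, 1997). The measure $\nu_\tau^x$ has first moment $\sum_ix_i$ and is supported in $[\min_i x_i-2\sqrt{N\tau},\,\max_i x_i+2\sqrt{N\tau}]$. Its Stieltjes transform $g_\tau(z)=\int(z-y)^{-1}\nu_\tau^x(dy)$ satisfies $g_\tau(z)=g(z-\tau g_\tau(z))$ for $\operatorname{Im}z>0$.

The first two lemmas were used in the proof of Proposition 2.1.

**Lemma 4.1.** *For $\tau\ge0$ and $\operatorname{Im}z>0$, equation (2.2) has exactly one solution $\omega$ in the upper half-plane, and it is smooth in $(\tau,x,z)$. Moreover,*
$$U_\tau(z)=\sum_i\log(\omega-x_i)+\frac\tau2g(\omega)^2, \tag{4.1}$$
$$\partial_zU_\tau=g(\omega),\qquad \partial_iU_\tau=-r_i,\qquad \partial_\tau U_\tau=-\frac12g(\omega)^2. \tag{4.2}$$
*Along vertical rays, $U_\tau-U_0$ and all its derivatives are $O(|z|^{-2})$, locally uniformly in $(\tau,x,\operatorname{Re}z)$.*

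*Proof.* The point $\omega=z-\tau g_\tau(z)$ is a solution. Every solution in the upper half-plane satisfies (2.3). Subtracting the equations for two distinct solutions $\omega$ and $\tilde\omega$ would give
$$1=\tau\sum_i\frac1{(\omega-x_i)(\tilde\omega-x_i)},$$
which contradicts (2.3) by the Cauchy–Schwarz inequality. Also $|\tau g'(\omega)|\le\rho<1$, so the implicit function theorem gives smoothness.

Write $\mathsf g=g(\omega)$. By (2.2), $d\omega+\tau\,d\mathsf g=dz-\mathsf g\,d\tau$. The total differential of the right side of (4.1) is therefore
$$\mathsf g\,d\omega-\sum_ir_i\,dx_i+\tau\mathsf g\,d\mathsf g+\frac12\mathsf g^2d\tau=\mathsf g\,dz-\sum_ir_i\,dx_i-\frac12\mathsf g^2d\tau .$$
In particular, both sides of (4.1) have $z$-derivative $g_\tau(z)$. Both are $N\log z+o(1)$ at infinity. This proves (4.1) and (4.2).

Finally, let $(\tau,x)$ range over a bounded open subset of $\mathbb C^{1+N}$. For large $|z|$, the map $w\mapsto z-\tau g(w)$ is a contraction of the disc $|w-z|\le1$. Its fixed point is holomorphic in $(\tau,x,z)$ and extends $\omega$. Hence
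$$U_\tau-U_0=\sum_i\log\Big(1-\frac{\tau g(\omega)}{z-x_i}\Big)+\frac\tau2g(\omega)^2$$
extends holomorphically and is $O(|z|^{-2})$. Cauchy's estimates give the same bound for its derivatives. ∎

**Lemma 4.2.** *The function $h$ is continuous and increasing on $[0,\pi)$. For all $i,j$,*
$$\operatorname{Im}\int_\omega^\infty\frac{dw}{(w-x_i)^2(w-x_j)^2}=\frac{2s_i^3s_j^3\,h(|\theta_i-\theta_j|)-s_i^2s_j^2}{v^3}. \tag{4.3}$$

*Proof.* We have $m(\theta)=2\int_0^\theta\sin^2\varphi\,d\varphi$. For $\theta\le\pi/2$, the substitution $\sin\varphi=y\sin\theta$ gives
$$h(\theta)=2\int_0^1\frac{y^2\,dy}{\sqrt{1-y^2\sin^2\theta}},$$
which increases from $2/3$. On $[\pi/2,\pi)$, the function $m$ increases and $\sin\theta$ decreases, so $h$ increases there too.

By symmetry and continuity, it suffices to prove (4.3) when $\Delta=x_i-x_j>0$. Put $d=\theta_i-\theta_j\in(0,\pi)$. Partial fractions show that the integral equals
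$$\frac{r_i+r_j}{\Delta^2}+\frac{2\big(\log(\omega-x_i)-\log(\omega-x_j)\big)}{\Delta^3},$$
whose imaginary part is
$$-\frac{s_i^2+s_j^2}{v\Delta^2}+\frac{2d}{\Delta^3}.$$
Since $x_i=u-v\cot\theta_i$, we have $\Delta=v\sin d/(s_is_j)$. Substituting this and the identity $s_i^2+s_j^2=\sin^2d+2s_is_j\cos d$ gives (4.3). ∎

The next lemma bounds the drift uniformly in $x$, $\xi$ and $\eta$.

**Lemma 4.3.** *For $\tau>0$,*
$$\sum_iJ_{ii}\le\frac43cM_4,\qquad cM_4\le\frac1{\pi\sqrt\tau},\qquad \sum_{i,j}J_{ij}\le\frac4{3\pi}\sqrt{\frac N\tau}.$$

*Proof.* The first bound follows from $J_{ii}=c\big[(1-\rho)s_i^4+\frac43\rho s_i^6\big]$. For the second, (2.3) gives $v\ge\sqrt{\tau M_2}$, and $M_4\le M_3\le M_2^{3/2}$.

For the third, we use (2.10). By (2.3), $M_2/v\le\min(v/\tau,N/v)$, and for $y\ge v$,
$$|g'(u+\mathrm iy)|\le\sum_i\frac1{|u+\mathrm iy-x_i|^2}\le\min\Big(\frac1\tau,\frac N{y^2}\Big).$$
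Put $v_0=\sqrt{N\tau}$. If $v\le v_0$, then
$$\pi\sum_{i,j}J_{ij}\le\frac v\tau+\frac{v_0-v}\tau+\frac{\tau N^2}{3v_0^3}=\frac43\sqrt{\frac N\tau}.$$
If $v>v_0$, the left side is at most $N/v+\tau N^2/(3v^3)$, which is smaller than the same bound. ∎

The last lemma removes the smoothing.

**Lemma 4.4.** *Put $\varepsilon=\eta(1+|\log\eta|)$ and $R=\max_i|x_i|+2\sqrt{N\tau}$. If $\eta\le1$, $N\varepsilon\le1$ and $1\le k\le N-1$, then*
$$\Big|F(\tau,x,\xi)-\int(y-\xi)_+\,\nu_\tau^x(dy)\Big|\le N\varepsilon(1+R+|\xi|),$$
$$|V(\tau,x)-\Gamma_k(\tau,x)|\le N\varepsilon(1+3NR).$$

*Proof.* We have
$$\operatorname{Im}\big[(y-z)\log(z-y)\big]=(y-\xi)\arg(z-y)-\eta\log|z-y| .$$
The first term differs from $\pi(y-\xi)_+$ by $|y-\xi|\arctan(\eta/|y-\xi|)\le\eta$. Since $\eta\le|z-y|\le1+|y-\xi|$, the logarithm is at most $|\log\eta|+|y-\xi|$ in absolute value. Integration against $\nu_\tau^x$ proves the first estimate.

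Let $\psi(\xi)$ be the function minimized in (2.1). It has a minimizer in $[-R,R]$, so $V\le\Gamma_k+N\varepsilon(1+2R)$. Conversely, $\psi(\xi)\ge k\xi$ and $\psi(\xi)\ge-(N-k)\xi-NR$, so $|\xi|\le\psi(\xi)+NR$. The first estimate then gives
$$k\xi+F(\tau,x,\xi)\ge(1-N\varepsilon)\psi(\xi)-N\varepsilon(1+R+NR).$$
Minimizing over $\xi$ and using $\Gamma_k\le NR$ proves the second estimate. ∎
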